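\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sizes}{\mathcal{N}}
\newcommand{\poly}{\mathrm{poly}}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Context-free spin Hamiltonians are tree-like}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The configurations and energies of a classical spin Hamiltonian form a formal language. For one particular encoding, this language is known to be context-free for chains and not context-free for higher-dimensional lattices. Which property of the interactions is responsible? We answer this for all Hamiltonians with interactions of bounded degree and strength. First, we optimise over all orders of the spins and all encodings of polynomial length, and ask a grammar only to tell correct from incorrect energies. A context-free grammar can do so if and only if the interaction graphs have logarithmic treewidth. Multiple context-free grammars do no better, whereas indexed grammars always succeed. The optimal grammar for a genuinely $d$-dimensional lattice of $n$ spins has size $2^{\Theta(n^{1-1/d})}$ for $d\geq2$, which separates all dimensions. Second, for a fixed order of the spins, we show that a Hamiltonian with growing energy has a context-free language if and only if it is a periodic chain. We use this to characterise the context-free Ising models on arbitrary graphs, and prove a conjecture of Reinhart and De les Coves.
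\end{abstract}

\section{Introduction}

A physical system does not come with a preferred way of writing it down. Its spins have no order, and its energies have no notation. A measure of complexity that is meant to describe the system should therefore respond to its interactions, and should survive a change of description.

Stengele, Drexel and De las Cuevas \cite{SDD} proposed to measure the complexity of a classical spin Hamiltonian $H$ by writing the pairs $(x,H(x))$ as the words of a language $L_H$, and locating $L_H$ in the Chomsky hierarchy. They proved that $L_H$ is regular in (effectively) zero dimensions, deterministic context-free in one dimension, and context-sensitive but not context-free in higher dimensions and for all-to-all interactions. Reinhart and De les Coves \cite{RD} classified Ising models on arbitrary families of ordered graphs, using a restricted kind of automaton which they call constructive. In the opposite direction, Fernandes and Marcolli \cite{FM} built spin systems out of multiple context-free grammars.

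Two gaps remain. First, these classifications refer to one way of writing the spins, and minimising over encodings is left open in \cite{SDD}. The proof there that lattices are not context-free rests on the growing gaps between the admissible numbers of spins. It applies equally to the Hamiltonian $H=0$, and it does not distinguish two dimensions from three. Second, even for a fixed order of the spins there is no criterion for being context-free. A sufficient condition is given in \cite{SDD}. A necessary one is given in \cite{RD} for constructive automata, and it is conjectured there that this restriction can be dropped. Both gaps lead to the same question:
\begin{quote}
\emph{Which property of its interactions makes a spin Hamiltonian context-free?}
\end{quote}
Call a Hamiltonian local if its interactions have bounded degree and strength; no lattice or symmetry is assumed. We prove the following.
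\begin{enumerate}
\item Over all encodings, the energies of a local Hamiltonian can be checked by a context-free grammar if and only if its interaction graphs have treewidth $O(\log n)$. The same criterion holds for deterministic context-free and for multiple context-free languages, while indexed languages always suffice (Theorem~\ref{thm:main}).
\item For lattices, the optimal grammar size obeys an area law whose exponent is set by an effective dimension (Corollary~\ref{cor:lattice}). All-to-all Hamiltonians fall into an easy and a hard class (Proposition~\ref{pro:all}).
\item For a fixed order of the spins, a local Hamiltonian with growing energy has a context-free language if and only if it is a periodic chain (Theorem~\ref{thm:chain}).
\item The conjecture of \cite{RD} is true (Theorem~\ref{thm:ising}).
\end{enumerate}
In (i) and (ii) the grammar need not recognise which words are well-formed. This makes the lower bounds stronger, and they imply that $L_H$ is not multiple context-free under any of the encodings considered. The upper bounds, in turn, are statements about checking energies and not about $L_H$ itself. Results (iii) and (iv) concern the language itself.

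The lower bound in (i) uses the rectangle method of communication complexity \cite{KN}. This method was brought to knowledge compilation in \cite{BCMS} and applied to context-free grammars in \cite{MV}. The closest result is due to Amarilli, Capelli, Monet and Senellart \cite{ACMS}, who showed that monotone formulas in conjunctive normal form of bounded arity and degree need decomposable circuits of size exponential in their treewidth. We follow their strategy of finding many independent interactions across a cut. The energy levels of a Hamiltonian, however, are neither monotone nor defined by local constraints, since distant terms can cancel. Lemma~\ref{lem:rectangle} deals with this. The upper bounds combine standard dynamic programming on tree decompositions with the idea of automata that take advice \cite{DH}.

Section~\ref{sec:def} contains the definitions and Section~\ref{sec:main} the classification over all encodings. Section~\ref{sec:lattice} applies it to lattices and treats all-to-all interactions. Section~\ref{sec:fixed} turns to a fixed order of the spins, and Section~\ref{sec:outlook} concludes. All proofs are in the Supplementary Material.

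\section{Spin Hamiltonians and their encodings}\label{sec:def}

We first read off an interaction graph from the energy function, so that it does not depend on how the energy is split into terms. We then say what an encoding is, and what it means to check energies.

\subsection{Spin Hamiltonians}

Let $\Sigma=\{0,\dots,q-1\}$ and let $\sizes$ be an infinite set of positive integers, the system sizes. A \emph{spin Hamiltonian} $H$ is a family of maps $H_n:\Sigma^n\to\Z$ for $n\in\sizes$. We often omit the index $n$. For $a\in\Sigma$, let $\partial_i^aH(x)$ be the change of energy when spin $i$ of $x$ is set to $a$.

\begin{definition}[Local spin Hamiltonian]
Two spins $i\neq j$ \emph{interact} if $\partial_i^a\partial_j^bH_n$ is not identically zero for some $a,b$. This defines the \emph{interaction graph} $G_n$. We call $H$ \emph{local} if there is an integer $\Delta\geq1$ such that, for all $n$, the degrees of $G_n$ are at most $\Delta$, $|\partial_i^aH_n|\leq\Delta$ and $|H_n|\leq\Delta n$.
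\end{definition}

In the 1D and $d$D Hamiltonians of \cite{SDD}, the input specifies at each site a spin value and one of finitely many local interactions. We regard this pair as a single spin. All these Hamiltonians are then local.

By definition, $\partial_i^aH$ depends only on spin $i$ and its neighbours. Moreover, for any reference configuration $r$, inclusion--exclusion gives
\begin{equation}\label{eq:expansion}
H_n(x)=\sum_{S\subseteq[n]}\Phi_S(x_S),\qquad
\Phi_S(x_S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}H_n(x_T,r_{[n]\setminus T}).
\end{equation}
Here $\Phi_\emptyset=H_n(r)$. For $S\neq\emptyset$, the term $\Phi_S$ is an iterated difference of $H_n$. It therefore vanishes unless $S$ is a clique of $G_n$, and $|\Phi_S|\leq2^{|S|}\Delta$ if $H$ is local.

A \emph{tree decomposition} of a graph assigns a bag of vertices to each node of a tree, so that every edge lies in a bag and the bags containing a given vertex form a nonempty subtree. The \emph{treewidth} is the least possible size of the largest bag, minus one. We write $\tau_n$ for the treewidth of $G_n$.

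\subsection{Encodings}

Let $u(E)$ be $\lozenge^E$ for $E\geq0$ and $\square^{|E|}$ for $E<0$. The simplest way to turn $H$ into a language is the \emph{plain language}
\begin{equation}
L^{\mathrm{pl}}_H=\{\,x\circ u(H(x))\,\bullet\mid n\in\sizes,\ x\in\Sigma^n\,\},
\end{equation}
where $\circ$ and $\bullet$ are delimiters. We allow much more.

\begin{definition}[Encoding]\label{def:encoding}
An \emph{encoding} over a finite alphabet $\Gamma$ specifies, for each $n\in\sizes$ and $E\in\Z$, a permutation $\pi$ of $[n]$ and maps $c_1,\dots,c_n$ from $\Sigma$ to nonempty words over $\Gamma$. It writes the pair $(x,E)$ as
\begin{equation}
z(x,E)=c_1(x_{\pi(1)})\cdots c_n(x_{\pi(n)}).
\end{equation}
The length of $z(x,E)$ must be bounded by a polynomial in $n+|E|$.
\end{definition}

In words, each spin is written once, in any order and with any codeword. Since the codewords depend on $n$ and $E$, they can carry addresses, tables, and the energy in any notation and at any place. They need not be computable from $n$. The unary and binary encodings of \cite{SDD} and the encoding of \cite{RD} are special cases.

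\begin{definition}[Intrinsic class]\label{def:intrinsic}
Given an encoding, a language $K$ \emph{checks} $H$ at size $n$ if, for all $x\in\Sigma^n$ and $E\in\Z$,
\begin{equation}
z(x,E)\in K\iff H_n(x)=E.
\end{equation}
For a class of languages $\mathcal C$, we call $H$ \emph{intrinsically} $\mathcal C$ if, for some encoding, a single $K\in\mathcal C$ checks $H$ at all sizes.
\end{definition}

This removes the task of recognising the admissible sizes, which has nothing to do with the interactions. If an encoding never gives the same word to a correct and an incorrect pair, then the language of all words $z(x,H(x))$ checks $H$. So if $H$ is not intrinsically $\mathcal C$, its language lies outside $\mathcal C$ for every such encoding.

We use two classes between the context-free and the context-sensitive languages. In a \emph{multiple context-free} grammar \cite{SMFK}, a nonterminal derives a tuple of words. A rule builds its tuple by concatenating letters and the components of the tuples on its right-hand side, using each component exactly once. These grammars are a standard model of mild context-sensitivity. In an \emph{indexed} grammar \cite{Aho}, each nonterminal carries a stack, which rules can push, pop, and copy to all nonterminals on their right-hand side.

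\section{Classification over all encodings}\label{sec:main}

For a given encoding, let $g_n$ be the least number of nonterminals of a context-free grammar in Chomsky normal form whose language checks $H$ at size $n$.

\begin{theorem}[Classification over all encodings -- Main result]\label{thm:main}
Let $H$ be a local spin Hamiltonian.
\begin{enumerate}
\item $H$ is intrinsically regular if and only if the number of spins on which $H_n$ depends is bounded.
\item The following are equivalent: $H$ is intrinsically deterministic context-free; $H$ is intrinsically context-free; $H$ is intrinsically multiple context-free; $\tau_n=O(\log n)$.
\item $H$ is intrinsically indexed.
\item There are $c,C>0$, depending only on $q$ and $\Delta$, such that $g_n\geq2^{c\tau_n}/\poly(n)$ for every encoding and $g_n\leq2^{C\tau_n}\poly(n)$ for some encoding.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Its idea is that a derivation tree arranges the spins on a tree. If the treewidth is large, some branch of that tree is connected to the rest by many interactions. A nonterminal can transmit only $O(\log n)$ bits across this cut, counting those hidden in its position, whereas verifying the energy takes a number of bits proportional to the number of interactions. Conversely, if the treewidth is logarithmic, the energy can be evaluated along a tree with polynomially many intermediate values, and a pushdown automaton can look these up in tables. An indexed grammar avoids the bottleneck by copying the entire configuration to every branch.

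The bound on the length in Definition~\ref{def:encoding} is needed. With tables of exponential length, the same pushdown automaton could check every local Hamiltonian.

\section{Lattices and all-to-all interactions}\label{sec:lattice}

\subsection{The effective dimension}

A \emph{$d$D Hamiltonian} lives on boxes with sides $m\ell_1,\dots,m\ell_d$ for $m\in\N$, so that $n=\Theta(m^d)$. It is the sum of the translates of one function of the spins within distance $k$ of a site. Boundary conditions may replace the terms near the boundary by other terms among the spins near the boundary, provided that $H$ stays local. This includes open, periodic and twisted ones.

Away from the boundary, whether the sites $j$ and $j+v$ interact depends only on $v$. Let the \emph{effective dimension} $\delta\leq d$ be the dimension of the span of the vectors $v$ for which they do.

\begin{corollary}[Area law]\label{cor:lattice}
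Let $H$ be a $d$D Hamiltonian of effective dimension $\delta$.
\begin{enumerate}
\item If $\delta\geq2$, then $H$ is not intrinsically multiple context-free, and $g_n\geq2^{\Omega(m^{\delta-1})}$ for every encoding and all boundary conditions.
\item If in addition $\delta=d$ or the boundary conditions are periodic, then $g_n=2^{\Theta(m^{\delta-1})}$ for some encoding.
\item If $\delta\leq1$ and the boundary conditions are periodic, then $H$ is intrinsically deterministic context-free.
\end{enumerate}
\end{corollary}

We prove this in Appendix~\ref{app:lattice}. For $\delta=d\geq2$ the optimal size is $2^{\Theta(n^{1-1/d})}$, so the grammar determines the dimension. Note also that $\delta$ is found by a finite computation on the local function. For periodic boundary conditions it is thus decidable whether some encoding makes $H$ context-free in the sense of Definition~\ref{def:intrinsic}.

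\subsection{All-to-all interactions}

The all-to-all Hamiltonians of \cite{SDD} are not local. They are given by functions $h_1,\dots,h_p:\Sigma^k\to\Z$ with $k\geq2$. The input consists of $n$ spins $s_i$ and a label $\alpha_S\in[p]$ for each $k$-subset $S\subseteq[n]$. The energy is $\sum_Sh_{\alpha_S}(s_S)$, with the spins of $S$ in increasing order. Encodings treat the labels like spins. Call a position $r\in[k]$ \emph{active} if some difference $h_\alpha-h_1$ depends on its $r$th argument.

\begin{proposition}[All-to-all dichotomy]\label{pro:all}
Every all-to-all Hamiltonian is intrinsically indexed. If at most one position is active, it is intrinsically deterministic context-free. Otherwise it is not intrinsically multiple context-free, and $g_n\geq2^{\Omega(\sqrt n)}$ for every encoding.
\end{proposition}

The proof is also in Appendix~\ref{app:lattice}. Table~\ref{tab:ising} shows the outcome for Ising interactions.

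\begin{table}[ht]\centering\small
\begin{tabular}{|l|l|l|l|}\hline
Ising model & Known class of $L_H$ & Intrinsic class & Optimal $\log g_n$\\\hline
Chain & DCF \cite{SDD} & DCF & $O(\log n)$\\
Binary trees & CS \cite{RD} & DCF & $O(\log n)$\\
2D lattice & CS \cite{SDD} & indexed, not MCF & $\Theta(n^{1/2})$\\
3D lattice & CS \cite{SDD} & indexed, not MCF & $\Theta(n^{2/3})$\\
All-to-all, uniform & CS \cite{SDD} & DCF & $O(\log n)$\\
All-to-all, couplings $\pm1$ & CS \cite{SDD} & indexed, not MCF & $\Omega(n^{1/2})$\\\hline
\end{tabular}
\caption{\textbf{Ising models over all encodings.} DCF, MCF and CS stand for deterministic context-free, multiple context-free and context-sensitive. In the last row the couplings are part of the input.}\label{tab:ising}
\end{table}

\section{The role of a fixed order}\label{sec:fixed}

We now give up all freedom in the encoding and ask when the plain language itself is context-free.

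\subsection{Local Hamiltonians}

\begin{definition}[Periodic chain]
$H$ is a \emph{periodic chain} on a residue class modulo $P$ if there are integers $k,R$ and functions $b,h_0,\dots,h_{P-1}$ such that all large $n$ in the class belong to $\sizes$ and satisfy
\begin{equation}\label{eq:chain}
H_n(x)=b(x_1,\dots,x_R,x_{n-R+1},\dots,x_n)+\sum_{j=1}^{n-k+1}h_{j\bmod P}(x_j,\dots,x_{j+k-1}).
\end{equation}
\end{definition}

This is a 1D Hamiltonian with a unit cell of $P$ sites, whose two ends may be coupled.

\begin{theorem}[Classification in a fixed order]\label{thm:chain}
Let $H$ be a local spin Hamiltonian.
\begin{enumerate}
\item If $L^{\mathrm{pl}}_H$ is context-free, there is a $P$ such that on each residue class modulo $P$, $H$ is bounded or a periodic chain.
\item Suppose that $\max_x|H_n(x)|\to\infty$. Then $L^{\mathrm{pl}}_H$ is context-free if and only if, for some $P$, $H$ is a periodic chain on each residue class modulo $P$ that contains infinitely many sizes.
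\end{enumerate}
\end{theorem}

This is a converse to the 1D case of \cite[Theorem 1]{SDD}; we prove it in Appendix~\ref{app:chain}. The stack is needed to count the energy, and the proof shows that it then cannot also measure distances. The bounded case cannot be omitted, because the value of the middle spin is a Hamiltonian with a context-free plain language.

\subsection{The Ising model}

An \emph{Ising model} in the sense of \cite{RD} consists of a graph on $[n]$ without isolated vertices for each $n\in\sizes$. The degrees may be unbounded. The spins take the values $0,1$, and an edge contributes $-1$ if its two spins agree and $+1$ otherwise. The \emph{edge language} contains the words $0^{i-1}10^{j-i-1}10^{n-j}$ for which $i<j$ are adjacent at size $n$. The language of the model in \cite{RD} is $L^{\mathrm{pl}}_H$, up to the names of the letters and the end marker.

An automaton is called constructive there if it accumulates the energy in a prescribed way and then compares it with the input. By \cite[Theorem 1]{RD}, a constructive pushdown automaton accepts the language if and only if there are $O(n)$ edges and the edge language is regular. A constructive linear bounded automaton accepts it if and only if the edge language is context-sensitive. Conjecture 1 of \cite{RD} states that a constructive automaton of the respective kind exists whenever the language is context-free or context-sensitive.

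\begin{theorem}[Classification of Ising models]\label{thm:ising}
Let $H$ be an Ising model.
\begin{enumerate}
\item $L^{\mathrm{pl}}_H$ is context-free if and only if there are $O(n)$ edges and the edge language is regular.
\item $L^{\mathrm{pl}}_H$ is context-sensitive if and only if the edge language is.
\end{enumerate}
In particular, Conjecture 1 of \cite{RD} holds.
\end{theorem}

We prove this in Appendix~\ref{app:ising}. Statement (i) is delicate, as it fails once couplings of strength $1$ and $2$ are both allowed. For odd $n\geq5$ and $\sigma_j=\pm1$, consider
\begin{equation}
H=(\sigma_1+\sigma_2)\sum_{j\geq3}\sigma_j+(\sigma_1-\sigma_2)\,\sigma_{(n+1)/2}.
\end{equation}
After reading two spins, a pushdown automaton knows whether it must add up the remaining spins or locate the middle one, and it can do either. Yet spin $2$ is coupled to every later spin except the middle one, so the edge language is not regular.

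\section{Conclusions and Outlook}\label{sec:outlook}

We have identified what makes a local spin Hamiltonian context-free. If the encoding can be chosen and only energies have to be checked, it is logarithmic treewidth. If the spins are simply listed in order and the energy grows, it is being a periodic chain. The first criterion shows that the threshold between one and two dimensions is a property of the interactions, and its quantitative form separates the higher dimensions too. The second leads to a classification of Ising models that makes no assumption on the automaton.

Several questions remain. For general Hamiltonians of unbounded degree, treewidth is not the right parameter, as the uniform all-to-all model shows, and we do not know what replaces it. For open boundary conditions and $\delta<d$, the boundary terms can increase the treewidth. Theorem~\ref{thm:main} still applies, but we have not determined which growth rates occur. Finally, it would be interesting to know which Hamiltonians have a multiple context-free plain language.

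\newpage
\appendix
\section*{Supplementary Material}

\section{Proof of Theorem~\ref{thm:main} (Classification over all encodings)}\label{app:main}

We prove (i), then the upper and the lower bounds in (ii) and (iv), and finally (iii). When we describe an encoding, any text that does not depend on $x$ is understood to be part of an adjacent codeword.

\subsection{Proof of Theorem~\ref{thm:main} (i)}

\begin{lemma}[Independent spins]\label{lem:independent}
Let $H$ be local, and let $H_n$ depend on at least $\Delta(\Delta^2+1)t$ spins. Then one can choose $t$ spins, a low and a high value for each, and values for all other spins, such that the energy is $E_0+\lambda s$ whenever $s$ of the chosen spins are high and the rest are low. Here $\lambda\geq1$.
\end{lemma}

\begin{proof}
A ball of radius $2$ in $G_n$ has at most $\Delta^2+1$ vertices. So we can greedily pick $\Delta t$ spins on which $H_n$ depends and whose closed neighbourhoods are disjoint. For each of them, set its neighbours so that some change of that spin raises the energy. The increase lies in $[\Delta]$, so $t$ of the spins have the same increase.
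\end{proof}

Suppose that the number of spins on which $H_n$ depends is unbounded. For any $t$, apply the lemma with $2t$ spins and put $E=E_0+\lambda t$. Cut the words $z(x,E)$ after the codeword of the $t$th chosen spin in the order $\pi$. For $0\leq s\leq t$, let $x^s$ have $s$ high spins before the cut and $t-s$ after it. The prefix for $x^s$ followed by the suffix for $x^{s'}$ encodes a correct pair if and only if $s=s'$. A deterministic finite automaton that checks $H$ thus has more than $t$ states for every $t$, which is impossible.

Conversely, if this number is bounded, then $H_n-H_n(0^n)$ is one of finitely many functions of boundedly many spins. Write a letter naming this function, then its arguments, then the other spins, and then $\circ\,u(E-H_n(0^n))\,\bullet$. A finite automaton can check this word.

\subsection{Upper bounds in Theorem~\ref{thm:main} (ii) and (iv)}\label{app:upper}

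An \emph{evaluation tree of width $W$} for $H_n$ is a rooted binary tree whose leaves are the spins, in which every node has one of at most $W$ values. The value of a leaf is a function of its spin, and the value of an inner node is a function of the values of its two children. The value of the root is the energy.

\begin{lemma}[Evaluation by grammars]\label{lem:evaluation}
Let $|H_n|\leq\poly(n)$, and let $H_n$ have an evaluation tree of width $W_n$. Then $g_n\leq W_n\poly(n)$ for some encoding. If $W_n\leq\poly(n)$, then $H$ is intrinsically deterministic context-free.
\end{lemma}

\begin{proof}
For the first claim, list the spins in the order of the leaves and append $\circ\,u(E)\,\bullet$. Take one nonterminal for each pair of a node and a value, with rules given by the functions at the nodes. Polynomially many further nonterminals append the energy found at the root.

For the second claim, number the values of each node by $0,1,\dots$ and write these numbers in unary. At the root, write the value $E'$ as $u(E')$ instead. List the nodes so that each follows its left and then its right subtree. For a leaf, write its value. For an inner node, write the table of its function, with a row for each value of the right child and an entry in that row for each value of the left child. Use delimiters for values, entries, rows and tables. Finally append $\circ\,u(E)\,\bullet$. This word has polynomial length.

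The stack of the automaton holds values separated by markers. On reading a leaf, it pushes its value. On reading a table, it pops the top value, skipping one row for each letter popped. It then pops the next value, skipping one entry for each letter popped. It pushes the entry it has reached and skips the rest of the table. By induction, reading a subtree pushes the value of its root. On reaching $\circ$, the stack therefore holds $u(H(x))$, which the automaton compares with $u(E)$. This automaton is deterministic and independent of $n$.
\end{proof}

For a node $\nu$, let $A_\nu$ be the set of spins in its subtree. The \emph{boundary} of $A_\nu$ consists of its spins that have a neighbour outside $A_\nu$.

\begin{lemma}[Small boundaries]\label{lem:boundary}
If a graph has degree at most $\Delta$ and treewidth $\tau$, its vertices are the leaves of a rooted binary tree in which every $A_\nu$ has a boundary of size at most $(\Delta+1)(\tau+1)$.
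\end{lemma}

\begin{proof}
Take an optimal tree decomposition. By duplicating bags, make it rooted and binary, and give each vertex its own leaf whose bag contains it. Let $i\in A_\nu$ and $j\notin A_\nu$ be adjacent. Some bag contains both. If this bag lies in the subtree of $\nu$, then $j$ is in the bag of $\nu$, and otherwise $i$ is. So the boundary lies within distance one of the bag of $\nu$. Finally, delete the subtrees without assigned vertices and suppress nodes with one child.
\end{proof}

Apply this to $G_n$ and use the expansion \eqref{eq:expansion} with $r=0^n$. Let the value of $\nu$ consist of the values of the boundary spins of $A_\nu$ and the sum of $\Phi_S$ over $\emptyset\neq S\subseteq A_\nu$. This sum is $O(n)$, since each spin lies in at most $2^\Delta$ cliques. A clique in $A_\nu$ that meets both children consists of boundary spins of the children, and so does the boundary of $A_\nu$. Hence the values of the children determine that of $\nu$. At the root we add $\Phi_\emptyset$ and obtain the energy. The width is $q^{(\Delta+1)(\tau_n+1)}O(n)$, and Lemma~\ref{lem:evaluation} gives both upper bounds.

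\subsection{Lower bounds in Theorem~\ref{thm:main} (ii) and (iv)}\label{app:lower}

For $A\subseteq[n]$, a \emph{rectangle} over $A$ is a set $X\times Y$ with $X\subseteq\Sigma^A$ and $Y\subseteq\Sigma^{[n]\setminus A}$. Its density is $|X||Y|/q^n$. An edge \emph{crosses} $A$ if exactly one of its ends is in $A$. We show that a grammar covers an energy level by few rectangles, and that each of them is small.

Call a multiple context-free grammar \emph{$\kappa$-bounded} if its tuples have at most $\kappa$ components and each rule has at most $\kappa$ nonterminals and $\kappa$ letters on its right-hand side. Every such grammar is $\kappa$-bounded for some $\kappa$, and a grammar in Chomsky normal form is $2$-bounded.

\begin{lemma}[Covering by rectangles]\label{lem:cover}
Let a $\kappa$-bounded grammar with $g$ nonterminals check $H$ at size $n$. Fix $E$, and let $N$ bound the length of the words $z(x,E)$. Let $F$ be any graph on $[n]$, of treewidth $\tau$. Then $H_n^{-1}(E)$ is a union of at most $g(qN+1)^{2\kappa}$ rectangles, each over a set crossed by at least $(\tau+1-\kappa)/(2\kappa+2)$ edges of $F$.
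\end{lemma}

\begin{proof}
For each $x$ of energy $E$, fix a derivation tree of $z(x,E)$. Assign each spin to the node whose rule introduces the first letter of its codeword. Let $A_\nu$ be the set of spins assigned to the subtree of $\nu$, and let $w$ be the largest number of edges of $F$ that cross some $A_\nu$.

For each edge of $F$, consider the tree path between the nodes of its two ends. Let the bag of $\nu$ contain the spins assigned to $\nu$, and both ends of every edge whose path uses a tree edge at $\nu$. These bags form a tree decomposition of $F$. There are at most $\kappa+1$ tree edges at $\nu$, and each is used by at most $w$ paths. Hence $\tau+1\leq\kappa+2(\kappa+1)w$. Choose a node $\nu$ that attains $w$.

The nonterminal at $\nu$ derives at most $\kappa$ disjoint factors of $z(x,E)$. Describe each endpoint of these factors by the index of the codeword containing the next letter, the value of the corresponding spin, and the offset within that codeword. The end of the word gets a special symbol. There are at most $qN+1$ such descriptions. The \emph{signature} of $x$ consists of the nonterminal and these descriptions. There are at most $g(qN+1)^{2\kappa}$ signatures, and the signature determines $A=A_\nu$.

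Let $x$ and $x'$ have the same signature, and replace the chosen subderivation for $x'$ by that for $x$. A codeword that is split by an endpoint is the same in both words, and is split at the same offsets. Every other codeword lies entirely inside or entirely outside the factors. The resulting word is therefore $z(x'',E)$, where $x''$ equals $x$ on $A$ and $x'$ elsewhere. The grammar generates it, so $H(x'')=E$. Thus the configurations with a given signature span a rectangle over $A$ that is contained in $H_n^{-1}(E)$.
\end{proof}

The next lemma extends the textbook bound for the inner product function \cite{KN} to arbitrary interactions.

\begin{lemma}[Rectangles of constant energy are small]\label{lem:rectangle}
Let $i_1,\dots,i_t\in A$ and $j_1,\dots,j_t\notin A$ be such that $i_l$ interacts with $j_{l'}$ if and only if $l=l'$. Suppose that there are disjoint sets $N_1,\dots,N_t$ of at most $D$ spins such that all functions $\partial_{i_l}^a\partial_{j_l}^bH$ depend only on the spins in $N_l$. Then every rectangle over $A$ on which $H$ is constant has density at most $(1-q^{-D-2}/2)^t$.
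\end{lemma}

\begin{proof}
Choose $y\in\Sigma^n$, values $a_l,b_l\in\Sigma$ and bits $\xi,\eta\in\{0,1\}^t$ independently and uniformly. Obtain $x$ from $y$ by setting spin $i_l$ to $a_l$ if $\xi_l=1$, and spin $j_l$ to $b_l$ if $\eta_l=1$. Then $x$ is uniformly distributed.

Fix $y$ and all $a_l,b_l$, and expand $H(x)$ as a multilinear polynomial in the bits. The spins of a monomial with nonzero coefficient interact pairwise. So the only monomials that involve both $\xi$ and $\eta$ are the $\xi_l\eta_l$, and
\begin{equation}
H(x)=f(\xi)+f'(\eta)+\sum_lJ_l\,\xi_l\eta_l,\qquad J_l=\partial_{i_l}^{a_l}\partial_{j_l}^{b_l}H(y).
\end{equation}
Let $\rho$ be the number of nonzero $J_l$. The pairs $(\xi,\eta)$ for which $x$ lies in the rectangle form a product $U\times V$. Since $H$ is constant there,
\[
\sum_lJ_l(\xi_l-\xi'_l)(\eta_l-\eta'_l)=0\qquad\text{for all }\xi,\xi'\in U,\ \eta,\eta'\in V.
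\]
This bilinear form has rank $\rho$. If $U\times V$ is nonempty, the dimensions of the real affine hulls of $U$ and $V$ therefore add up to at most $2t-\rho$. An affine space of dimension $s$ projects injectively onto some $s$ coordinates, so it contains at most $2^s$ points of $\{0,1\}^t$. Hence $x$ lies in the rectangle with conditional probability at most $2^{-\rho}$.

The $J_l$ are independent because the $N_l$ are disjoint. Each is nonzero with probability at least $q^{-D-2}$. The expectation of $2^{-\rho}$ is thus at most $(1-q^{-D-2}/2)^t$.
\end{proof}

Now let $H$ be local. Some energy level has density at least $1/(2\Delta n+1)$. Apply Lemma~\ref{lem:cover} to it with $F=G_n$, and put $w=(\tau_n+1-\kappa)/(2\kappa+2)$. At most $4\Delta^3$ edges have an end within distance $2$ of a given edge. Among $w$ crossing edges we can thus pick at least $w/(4\Delta^3)$ that are pairwise at distance at least $3$. They satisfy Lemma~\ref{lem:rectangle}, with $N_l$ the closed neighbourhood of $i_l$ and $D=\Delta+1$. Therefore
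\begin{equation}
\frac1{2\Delta n+1}\leq g\,(qN+1)^{2\kappa}\Bigl(1-\tfrac12q^{-\Delta-3}\Bigr)^{w/(4\Delta^3)}.
\end{equation}
Since $N\leq\poly(n)$, this gives $g\geq2^{c\tau_n}/\poly(n)$ with $c>0$ depending only on $q$, $\Delta$ and $\kappa$. Taking $\kappa=2$ completes (iv). If one multiple context-free grammar checks all sizes, then $g$ and $\kappa$ are constant, so $\tau_n=O(\log n)$. Deterministic context-free languages are context-free, and context-free languages are multiple context-free, so (ii) follows.

\subsection{Proof of Theorem~\ref{thm:main} (iii)}\label{app:indexed}

Adding constants to the terms of \eqref{eq:expansion}, we can write
\[
H_n(x)=E_0+\sum_{\mu=1}^M\phi_\mu(x_{S_\mu}).
\]
Here $M$ and $|E_0|$ are polynomially bounded, and the $\phi_\mu$ belong to a fixed finite set of functions with nonnegative integer values. Let $y^x$ be the string of the $n$ spins followed by the $M$ numbers $\phi_\mu(x_{S_\mu})$, with spins and numbers in disjoint alphabets.

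We encode $(x,E)$ as a list of \emph{tests} on an unknown string $y$. Each test starts with a letter giving its type and ends with a delimiter. The tests are:
\begin{enumerate}[label=\arabic*.]
\item For each $i\in[n]$, the word $\star^{i-1}x_i$. It is passed if the $i$th letter of $y$ is $x_i$.
\item For each $\mu$, the name of $\phi_\mu$ followed by a word of length $n+\mu$ that marks the positions in $S_\mu$ and the last position. It is passed if the last marked letter of $y$ is $\phi_\mu$ of the other marked letters.
\item The word $\star^{n+M}$. It is passed if $y$ has this length.
\item The word $u(E-E_0)$. It is passed if the numbers in $y$ add up to $E-E_0$.
\end{enumerate}
The grammar first pushes an arbitrary string $y$ onto its stack. It then branches into an arbitrary sequence of nonterminals for the four types, each with a copy of $y$. Each of them pops letters of $y$ with finite memory, and generates exactly the tests of its type that $y$ passes. For type 4, it emits $\lozenge^s$ whenever it pops the number $s$.

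A list of tests is generated if and only if some $y$ passes all of them. The tests of types 1--3 in $z(x,E)$ force $y=y^x$, and the last test is then passed if and only if $H(x)=E$. \qed

\section{Proofs of Corollary~\ref{cor:lattice} and Proposition~\ref{pro:all}}\label{app:lattice}

\subsection{Proof of Corollary~\ref{cor:lattice} (Area law)}

By Theorem~\ref{thm:main}, it suffices to estimate $\tau_n$.

\paragraph{Lower bound} Let $\delta\geq2$. Any $\delta$ independent interaction vectors span, away from the boundary, a $\delta$-dimensional grid of side $\ell=\Omega(m)$ in $G_n$. Such a grid has treewidth $\Omega(\ell^{\delta-1})$, as the usual routing argument shows. Indeed, the tree of Lemma~\ref{lem:boundary} for the grid has a set $A_\nu$ with between one and two thirds of the vertices. Join each vertex of $A_\nu$ to each vertex outside by correcting one coordinate after the other. There are at least $\frac29\ell^{2\delta}$ such paths, and an edge lies on at most $\ell^{\delta+1}$ of them. So $\Omega(\ell^{\delta-1})$ edges cross $A_\nu$, and Lemma~\ref{lem:boundary} gives the claim.

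\paragraph{Upper bound} Slice the box along one coordinate. Take bags consisting of $2k+1$ consecutive slices together with a boundary layer of constant thickness. They form a tree decomposition, so $\tau_n=O(m^{d-1})$. This settles $\delta=d$.

For periodic boundary conditions and large $m$, $G_n$ is a Cayley graph of $\prod_i\Z/(m\ell_i)$. If $\delta=0$ it has no edges. Otherwise each component is a coset of a subgroup with $\delta$ generators, each of order $O(m)$, and so has $O(m^\delta)$ vertices. Slice along a coordinate in which some interaction vector is nonzero. On a component this coordinate takes $\Omega(m)$ values, each equally often. So the slices of the component have size $O(m^{\delta-1})$. Bags consisting of $2k+1$ consecutive slices and the first $2k$ slices show that $\tau_n=O(m^{\delta-1})$. \qed

\subsection{Proof of Proposition~\ref{pro:all} (All-to-all dichotomy)}

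Repeating values if necessary, we may assume that spins and labels have the same alphabet. The number of variables and the energy are polynomial in $n$. The construction of Appendix~\ref{app:indexed} applies unchanged, so $H$ is intrinsically indexed.

Suppose that no position other than $r$ is active. Then $(h_{\alpha_S}-h_1)(s_S)$ depends only on $\alpha_S$ and the $r$th spin of $S$. List the spins in order, each followed by the labels of the sets in which it is the $r$th element. Read these variables one by one, and keep track of the last spin, the sum of the differences $h_{\alpha_S}-h_1$ so far, and the number of occurrences of each word of length at most $k$ as a subsequence of the spins read. The final counts determine $\sum_Sh_1(s_S)$. This is an evaluation tree of polynomial width, and Lemma~\ref{lem:evaluation} applies.

Now suppose that $r<r'$ are both active. Take a square grid of side $\lfloor\sqrt{n/(2k)}\rfloor$, coloured like a chessboard. Identify its vertices with spins, and complete each edge to a $k$-set $S$ with $k-2$ spins of its own. We can choose the indices so that in every such $S$ the black vertex is the $r$th element and the white vertex the $r'$th. To do so, use five consecutive ranges of indices, the second for the black and the fourth for the white vertices. Let $F$ join each such label $\alpha_S$ to the two grid vertices in $S$. All these pairs interact. Since $F$ is a subdivided grid, it has treewidth $\Omega(\sqrt n)$.

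Among any $w$ crossing edges of $F$, at least $w/2$ have their labels on the same side. Each of our sets $S$ meets at most six others, so at least $w/28$ of these edges belong to pairwise disjoint sets. A label $\alpha_S$ interacts only with spins in $S$. These edges therefore satisfy Lemma~\ref{lem:rectangle} with $N_l=S_l\cup\{\alpha_{S_l}\}$. Combining this with Lemma~\ref{lem:cover} as in Appendix~\ref{app:lower} shows that, for each fixed $\kappa$, a $\kappa$-bounded grammar needs $2^{\Omega(\sqrt n)}$ nonterminals. \qed

\section{Proof of Theorem~\ref{thm:chain} (Classification in a fixed order)}\label{app:chain}

We use that context-free languages are closed under finite-state transductions, which include intersection with a regular language. We also use the following form of Ogden's lemma.

\begin{lemma}[Ogden \cite{Ogden}]
For every context-free grammar there is a $p_0$ with the following property. If at least $p_0$ letters of a generated word are marked, the word factors as $z_1z_2z_3z_4z_5$, where for some nonterminal $X$ the start symbol derives $z_1Xz_5$, and $X$ derives both $z_2Xz_4$ and $z_3$. Moreover, $z_2z_4$ contains at least one and at most $p_0$ marked letters.
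\end{lemma}

\begin{lemma}[Arithmetic progressions]\label{lem:progression}
Let $Y$ be a set of words with boundedly many letters other than $0$. Let $f:Y\to\Z$ take each value finitely often, and let $\{y\circ u(f(y))\,\bullet\mid y\in Y\}$ be context-free. Then there is a $P$ such that, whenever $y'0^Py''\in Y$, the words $y'0^{P+sP}y''$ lie in $Y$ for all $s\geq0$, and their values form an arithmetic progression.
\end{lemma}

\begin{proof}
Put $P=p_0!$ and mark the maximal run of zeros containing the given factor $0^P$. The words $z_2$ and $z_4$ can be repeated, so they contain no delimiter and no nonzero letter of $y$. One of them contains a letter of the energy, for otherwise pumping would give infinitely many words with the same value. So $z_4$ is part of the energy and $z_2$ is part of the marked run, with $1\leq|z_2|\leq p_0$. Pump in multiples of $P/|z_2|$.
\end{proof}

Every multiple of $P$ has the same property. We now prove (i) in three steps.

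\paragraph{A background of growing energy} Let $|H(x)|\geq p_0$, and mark the letters of the energy in $x\circ u(H(x))\,\bullet$. Neither $z_2$ nor $z_4$ contains a delimiter. One of them contains a spin, since $x$ has only one energy. So $z_2$ is a nonempty word of spins and $z_4$ is a nonempty part of the energy.

For each nonterminal $X$ that arises in this way, fix one such pair $(z_2,z_4)$. Let $P_0$ be a common multiple of the finitely many lengths $|z_2|$ so fixed. The fixed derivation of $z_2Xz_4$ can be inserted any number of times wherever $X$ occurs. Hence every $x$ with $|H(x)|\geq p_0$ factors as $x'x''$ so that, for some $v\in\Sigma^{P_0}$ and $\beta\neq0$,
\begin{equation}\label{eq:background}
H(x'v^tx'')=H(x)+t\beta\qquad\text{for all }t\geq0.
\end{equation}
On each residue class modulo $P_0$, either $|H|<p_0$, or there is such an $x$. In the second case all larger sizes of the class belong to $\sizes$. Fix such a class and such an $x$.

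\paragraph{Invariance of the terms} Divide a configuration into a first block of length $|x'|$, $t$ middle blocks of length $P_0$, and a last block of length $|x''|$. Regard the blocks as letters, with the middle block $v$ playing the role of $0$. Let $Y$ consist of the configurations in which at most $\Delta+1$ middle blocks differ from $v$. By locality, their energies are within a constant of \eqref{eq:background}. So Lemma~\ref{lem:progression} applies and yields some $P_1$.

Expand $H$ as in \eqref{eq:expansion} around the reference $x'v^tx''$, and let $1\leq|S|\leq\Delta+1$. A \emph{gap} of $S$ is a maximal run of middle blocks that contain no spin of $S$. Call it \emph{long} if it has at least $P_1$ blocks. Insert $sP_1$ blocks into a long gap, shifting the later spins of $S$. The value $\Phi_S(x_S)$ is a signed sum of energies of words in $Y$, and each of these runs through an arithmetic progression in $s$. So $\Phi_S(x_S)$ does too. As it is bounded by $2^{\Delta+1}\Delta$, it is constant. Thus
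\begin{quote}
$\Phi_S$ does not change when $P_1$ blocks are inserted into a long gap.
\end{quote}

\paragraph{The shape of the terms} Suppose that $\Phi_S\neq0$, that $S$ has spins on both sides of a long gap, and that it has a second long gap. By symmetry, let the second gap lie to the right. Take $i\in S$ to the left of the first gap and $j\in S$ between the two gaps. For $s=0,\dots,\Delta$, insert $sP_1$ blocks into the first gap and $(\Delta-s)P_1$ into the second. This gives nonzero terms at one and the same size, in which $i$ is fixed and $j$ takes $\Delta+1$ positions. Then $i$ has more than $\Delta$ neighbours, a contradiction.

Fix $t$ modulo $P_1$. For large $t$, every nonzero term with $S\neq\emptyset$ is now of one of two kinds.
\begin{enumerate}[label=(\alph*)]
\item $S$ has exactly one long gap. Then its spins lie within bounded distance of the ends, and by invariance $\Phi_S$ is determined by their positions relative to the ends.
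\item $S$ has exactly two long gaps, one before and one after all its spins. Then $S$ has bounded diameter, and by invariance $\Phi_S$ is determined by its shape and its position modulo $P_0P_1$.
\end{enumerate}
Grouping the terms of kind (b) by their leftmost spin gives the sum in \eqref{eq:chain}, up to corrections near the ends that do not depend on $t$. These corrections and the terms of kind (a) form $b$. By \eqref{eq:background}, $\Phi_\emptyset$ grows by a constant every $P_0P_1$ sites, so it can be absorbed into $h_0$ and $b$. Taking for $P$ a common multiple of the numbers $P_0P_1$ over all classes proves (i).

The ``only if'' part of (ii) follows from (i). For the converse we use the automaton of \cite{SDD} on each class. It keeps the position modulo $P$ and the first and the most recent $\max(k,R)$ spins in its finite control, and accumulates \eqref{eq:chain} on its stack. The plain language is a finite union of such languages, up to finitely many words. \qed

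\section{Proof of Theorem~\ref{thm:ising} (Classification of Ising models)}\label{app:ising}

The ``if'' directions are part of \cite[Theorem 1]{RD}, where they are proved with constructive automata. The conjecture therefore follows from the ``only if'' directions, which we now prove. The graphs of the model are its interaction graphs. Let $M_n\geq n/2$ be the number of edges, so that $H(0^n)=-M_n$.

\subsection{Proof of Theorem~\ref{thm:ising} (i)}

A \emph{linear set} is a set $w+\N\pi_1+\dots+\N\pi_s$ of vectors of natural numbers, and the nonzero vectors $\pi_i$ are its periods. A finite union of linear sets is \emph{semilinear}. We use three classical facts \cite{Ginsburg}.
\begin{itemize}
\item The letter counts of a context-free language form a semilinear set (Parikh).
\item Semilinear sets are the sets definable by first-order formulas over $(\N,+)$. In one dimension they are ultimately periodic (Ginsburg and Spanier).
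\item If $\{\mathtt a^a\mathtt b^b\mathtt c^e\mid(a,b,e)\in Z\}$ is context-free, then $Z$ is a finite union of linear sets whose periods have at most two nonzero coordinates (Ginsburg and Spanier).
\end{itemize}

Assume that $L^{\mathrm{pl}}_H$ is context-free. Apply Lemma~\ref{lem:progression} to the words $0^n$. It gives a $P$ such that, for every size $n\geq P$, all $n+sP$ are sizes and $M_{n+sP}$ is affine in $s$. In particular, $M_n=O(n)$. It remains to show that the edge language is regular. We replace $P$ by a multiple whenever needed.

\paragraph{Spins of large degree lie near the ends} Let $\deg(a,b)$ be the degree of spin $a+1$ at size $n=a+b+1$. Then $H(0^a10^b)=2\deg(a,b)-M_n$. So the third fact applies to
\[
Z=\{(a,b,e)\mid a+b+1=n\in\sizes,\ e=M_n-2\deg(a,b)>0\}.
\]
Call one of the resulting linear sets \emph{wide} if the $(a,b)$-parts of its periods span the plane. A set that is not wide has at most one point for each $n$. No period has the form $(0,0,e)$, because $(a,b)$ determines $e$.

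We claim that a wide set has no period $\pi$ with last coordinate $0$. Otherwise, take a period $\pi'$ whose $(a,b)$-part is independent of that of $\pi$. Write $|\pi|$ for the sum of the first two coordinates, and let $w$ be a point of the set. For large $T$, consider
\[
w+s|\pi|\,\pi'+(T-s|\pi'|)\,\pi,\qquad s=0,\dots,4.
\]
These points describe five different spins at the same size $n$, and their last coordinates do not depend on $T$. So five spins have degree $M_n/2-O(1)$. As $T\to\infty$, this contradicts the fact that all degrees add up to $2M_n$.

A wide set therefore has periods of both forms $(\alpha,0,e)$ and $(0,\beta,e')$. Let $P$ be a multiple of all these $\alpha$ and $\beta$. If $(a,b)$ occurs in a wide set and $a+b\geq P$, then so does $(a+sP,b+s'P)$ for all $s,s'\geq0$. Both $e$ and $M_n$ are affine in $(s,s')$, so
\[
\deg(a+sP,b+s'P)=\deg(a,b)+\lambda s+\lambda's'.
\]
Degrees are nonnegative, so $\lambda,\lambda'\geq0$. The sum of these degrees over $s+s'=T$ is at most $2M_n=O(T)$. This forces $\lambda=\lambda'=0$.

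Now fix residues of $a$ and $b$ modulo $P$ that occur at infinitely many sizes. As $n$ grows, the number of spins with these residues is unbounded. All but at most four of them have degree below $M_n/2$ and thus occur in $Z$. Only boundedly many occur in sets that are not wide, so one occurs in a wide set. Hence the degree is constant for all large $a,b$ with these residues. We conclude that there is a $B$ such that $\deg(a,b)$ is bounded for $a,b\geq B$.

\paragraph{Edges away from the ends} Call the first and the last $B$ spins \emph{outer}, and the others \emph{inner}. Fixing the outer spins leaves a local Hamiltonian on the inner spins, whose plain language is context-free. Let $H^0$ be the one with all outer spins equal to $0$. For an outer spin $o$, specified by its position relative to its end, let $H^o$ be the one in which only $o$ equals $1$.

Apply Theorem~\ref{thm:chain} (i) to these $2B+1$ Hamiltonians, with a common modulus $P$. Fix a residue class with infinitely many sizes, and let $n$ be large in this class. Call a spin $j$ \emph{deep} if its distance from both ends exceeds a sufficiently large constant $R'$. Call a quantity attached to deep spins \emph{periodic} if it depends only on $j$ modulo $P$, and not on $n$.

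Since $H^0$ takes the value $-M_n$, it is not bounded, so it is a periodic chain. By \eqref{eq:chain}, the inner neighbours of a deep spin $j$ are at bounded distance from $j$, and their displacements are periodic. The degree $\deg j$ is periodic too, because flipping $j$ in the all-zero configuration changes $H^0$ by $2\deg j$. Hence the number of outer neighbours of $j$ is periodic.

Let $\chi_{oj}$ be $1$ if $o$ and $j$ are adjacent, and $0$ otherwise. Flipping $j$ in the all-zero inner configuration changes $H^o$ by
\begin{equation}\label{eq:flip}
2\deg j-4\chi_{oj}.
\end{equation}
If $H^o$ is a periodic chain, this shows that $\chi_{oj}$ is periodic. Otherwise $H^o$ is bounded on the class, and we call $o$ \emph{flat}. By Lemma~\ref{lem:independent}, $H^o$ then depends on boundedly many spins. So \eqref{eq:flip} vanishes for all but boundedly many $j$. As $\deg j\geq1$, we get $\chi_{oj}=1$ for all but boundedly many $j$.

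The sum of $\chi_{oj}$ over the flat $o$ is periodic, since it is the number of outer neighbours minus periodic terms. For all but boundedly many $j$ it equals the number of flat spins. By periodicity it does so for all deep $j$. Thus every flat spin is adjacent to all deep spins, and $\chi_{oj}$ is periodic for every $o$.

\paragraph{Edges near the ends} There remain the pairs in which neither spin is deep. Relative to the ends, there are finitely many of them. Whether such a pair is adjacent is decided by the mixed difference of four energies $H(y\,0^{n-2R'}y')$, with fixed words $y,y'$ of length $R'$. By Parikh's theorem, each of these energies has a semilinear graph as a function of $n$, taking the two signs separately. By the second fact, the sizes at which the pair is adjacent form an ultimately periodic set.

Altogether, whether $0^a10^b10^c$ is in the edge language depends only on the values of $a,b,c$ up to some threshold and on their residues modulo some $P$. So the edge language is regular.

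\subsection{Proof of Theorem~\ref{thm:ising} (ii)}

Energies can be of order $n^2$, so we need configurations whose words are short. We have $H(0^n)<0$, the average of $H_n$ is $0$, and flipping a spin changes the energy by less than $2n$. Walking by single flips from $0^n$ to a configuration of nonnegative energy, we meet an $x$ with $|H(x)|\leq n$. The four configurations obtained from $x$ by flipping a subset of $\{i,j\}$ then have energies of modulus at most $5n$. Their mixed difference is $\pm4$ if $i$ and $j$ are adjacent, and $0$ otherwise.

On input $0^{i-1}10^{j-i-1}10^{n-j}$, a nondeterministic machine guesses $x$ and four energies of modulus at most $5n$. It verifies them with the linear bounded automaton for $L^{\mathrm{pl}}_H$, which also confirms that $n\in\sizes$. It accepts if their mixed difference is nonzero. All words involved have length $O(n)$, so the machine works in linear space, and the edge language is context-sensitive. \qed

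\end{document}
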